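\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\NS}{\mathrm{NS}}

\begin{document}

\title[First-order deformations of anticanonical surfaces]{Automorphisms acting on first-order deformations of anticanonical rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Grivaux's formula for the eigenvalues of an automorphism $f$ of an anticanonical rational surface $X$ on $\HH^1(X,\T X)$. The formula needs two corrections: it describes $f_*$ divided by the multiplier of $f$, and one factor must be removed for an explicit sequence of surfaces. We prove the corrected formula under the original hypotheses and deduce a rigidity theorem.
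\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An automorphism $f$ of a rational surface $X$ acts on the space $\HH^1(X,\T X)$ of first-order deformations of $X$. When $X$ has no nonzero holomorphic vector field, the fixed vectors of this action form the Zariski tangent space to the deformation space of the pair $(X,f)$ \cite[\S 2.2]{Gr}. The main theorem of Grivaux's paper \cite{Gr} computes the eigenvalues of this action in the presence of an irreducible anticanonical curve $C$. The purpose of this note is to prove that result by a short direct argument, and to correct its statement.

\medskip
Recall that a rational surface is \emph{basic} if it is obtained from $\PP^2$ by successive point blowups. The \emph{multiplier} of $f$ is the scalar by which $f^*$ acts on the line $\HH^0(C,\omega_C)$.

\begin{theoalph}\label{A}
Let $X$ be a basic rational surface such that $\K_X^2<0$ and $|-\K_X|=\{C\}$, where $C$ is an irreducible curve, and put $h=\dim \HH^0(X,\T X)$. Let $f$ be an automorphism of $X$ with multiplier $a$. Denote by $P_f$ and $\theta_f$ the characteristic polynomials of $f^*$ on $\NS_{\mathbb Q}(X)$ and on $\HH^0(C,\N^*_{C/X})$, and by $\widetilde Q_f$ the characteristic polynomial of $a^{-1}f_*$ on $\HH^1(X,\T X)$.
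\begin{itemize}
\item[(i)] If $C$ is cuspidal, then $h\leq 1$ and
\[
\widetilde Q_f(x)=\frac{P_f(x)\,\theta_f(x)\,(x-a^{-5})(x-a^{-7})}{(x-1)\,(x-a^{-1})^{1-h}}.
\]
\item[(ii)] If $C$ is smooth, then $h=0$ and
\[
\widetilde Q_f(x)=\frac{P_f(x)\,\theta_f(x)\,(x-a)}{x-1}.
\]
\end{itemize}
The eigenvalues of $f_*$ are therefore the roots of these polynomials multiplied by $a$.
\end{theoalph}

The hypotheses are those of \cite[Theorem A]{Gr}, and for $h=0$ so are the right-hand sides. (All references to \cite{Gr} are to the arXiv version.) The statement given there differs from ours in two ways, and it is false without either change.
\begin{itemize}
\item[--] It is asserted for $f_*$ rather than for $a^{-1}f_*$. Its proof identifies $\K_X$ with $\OO_X(-C)$, and this identification is equivariant only up to the factor $a$. In \S\ref{involution} we give a counterexample that can be checked without Theorem \ref{A}.
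\item[--] It relies on the claim that $h$ always vanishes \cite[Lemma 3.7]{Gr}. For each negative value of $\K_X^2$ there is exactly one exception, described in \S\ref{field}.
\end{itemize}

\medskip
The only earlier proof we know is the one in \cite{Gr}. We keep its plan, which is to restrict to $C$ and multiply characteristic polynomials along exact sequences. Most of that proof is devoted to the K\"ahler differentials of the cuspidal cubic \cite[Lemma 3.10]{Gr}. It determines their torsion, computes the action on the torsion with computer assistance, constructs invertible subsheaves of the torsion-free quotient, and applies a study of equivariant line bundles in genus one \cite[Proposition 3.8]{Gr}.

We work with vector fields, and none of these steps is needed. The tangent sheaf of the cuspidal cubic is the direct image of $\OO_{\PP^1}(1)$, and its sections give the denominator in (i). The two-dimensional Tjurina algebra of the cusp gives the factors $x-a^{-5}$ and $x-a^{-7}$.

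The tools are standard. Hitchin uses the sequence \eqref{first} for blowups of the plane along a smooth cubic \cite[\S 3.3]{Hi}. The tangent complex of a singular anticanonical curve, which underlies \eqref{second}, appears in \cite[\S 3]{Fr} and \cite[\S 4]{PS}. The eigenvalues $a^{-2},a^{-3}$ of $\mathrm{d}f$ at the cusp are known; see \cite[\S 9]{Mc} and \cite[Proposition 2.8]{Ue}.

\medskip
The factor $a$ affects the count of fixed vectors, and restoring it gives a stronger application.

\begin{theoalph}\label{B}
In the situation of Theorem \ref{A}, assume that $C$ is cuspidal, that $h=0$, and that $a$ is not a root of unity. Then $f_*$ has no nonzero fixed vector in $\HH^1(X,\T X)$. In particular, the pair $(X,f)$ is rigid.
\end{theoalph}

This applies to all the quadratic maps of \cite[Theorem B]{Gr}, which come from \cite{BK,Di,Mc}. For these maps, \cite{Gr} bounds the number of moduli by $0$, $1$ or $2$ according to the orbit data.

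\medskip
Theorem \ref{A} is proved in \S\ref{proof}, using only the classical facts listed in \S\ref{prelim}. The counterexamples and Theorem \ref{B} are in \S\ref{examples}.

\section{Preliminaries}\label{prelim}

We keep the hypotheses of Theorem \ref{A}, with $C$ smooth or cuspidal. We write $\N=\N_{C/X}$ and $n=9-\K_X^2$, so that $X$ is obtained from $\PP^2$ by $n\geq 10$ blowups.

\subsection{The surface and its anticanonical curve}\label{facts} $ $

\medskip
-- Since $X$ is rational, $\HH^0(X,\Omega^1_X)=\HH^2(X,\Omega^1_X)=0$ and $\HH^1(X,\Omega^1_X)=\NS(X)\otimes\C$. On the last space, $(f^{-1})^*$ is the adjoint of $f^*$ for the intersection form, so its characteristic polynomial is $P_f$.

\medskip
-- Let $\eta$ be a meromorphic $2$-form with divisor $-C$. Its residue $\omega$ trivializes $\omega_C$. The form $f^*\eta$ is a constant multiple of $\eta$, and taking residues gives $f^*\eta=a\eta$.

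\medskip
-- The line bundle $\N$ has degree $\K_X^2<0$, so $\HH^0(C,\N)=0$.

\medskip
-- The smooth locus of $C$ is $\C/\Gamma$, where $\Gamma$ is a lattice if $C$ is smooth and $\Gamma=0$ if $C$ is cuspidal. The form $\omega$ is a multiple of $dt$, where $t$ is the coordinate on $\C$, and $f(t)=at+b$ for some $b$.

\medskip
-- In the cuspidal case, the normalization $\nu\colon\PP^1\to C$ sends $t=\infty$ to the cusp $q$. In the coordinate $s=1/t$, the ring $\OO_{C,q}=\C\{s^2,s^3\}$ consists of the convergent series without linear term, and $s\circ f=a^{-1}s+O(s^2)$.

\subsection{Equivariant sheaves}

We let $f_*$ act on vector fields by the differential of $f$, and on functions and forms by $(f^{-1})^*$. This defines $f_*$ on all the sheaves below and on their cohomology. For a finite-dimensional space $V$ with such an action, let $[V]$ be the characteristic polynomial of $a^{-1}f_*$ on $V$. For an equivariant coherent sheaf $\mathcal F$ on $X$ or on $C$, put
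\[
\Delta(\mathcal F)=\frac{[\HH^1(\mathcal F)]}{[\HH^0(\mathcal F)]\,[\HH^2(\mathcal F)]}\in\C(x)^\times.
\]
By the long exact sequence of cohomology, $\Delta$ is multiplicative in equivariant exact sequences.

\section{The action on first-order deformations}\label{proof}

\subsection{Two exact sequences}

Let $\T C$ be the sheaf of derivations of $\OO_C$. Choose local coordinates $(z,w)$ on $X$ and a local equation $F$ of $C$. Then $F$ generates $\N^*$, and we denote the dual generator of $\N$ by $F^\vee$. The natural map $\T X_{|C}\to\N$ sends $\xi$ to $\xi(F)F^\vee$. Its kernel is $\T C$, and its cokernel $\mathcal T^1$ is locally $\N\otimes\OO_X/(F,\partial_zF,\partial_wF)$. Thus we have equivariant exact sequences
\begin{gather}
0\longrightarrow \T X(-C)\longrightarrow \T X\longrightarrow \T X_{|C}\longrightarrow 0,\label{first}\\
0\longrightarrow \T C\longrightarrow \T X_{|C}\longrightarrow \N\longrightarrow \mathcal T^1\longrightarrow 0.\label{second}
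\end{gather}
They give
\begin{equation}\label{product}
\Delta(\T X)=\Delta(\T X(-C))\cdot\Delta(\N)\cdot\frac{\Delta(\T C)}{\Delta(\mathcal T^1)}.
\end{equation}

\begin{lem}\label{global}
We have $\T X(-C)\simeq\Omega^1_X$, $\Delta(\T X(-C))=P_f$ and $\Delta(\N)=\theta_f$.
\end{lem}

\begin{proof}
Locally $\eta$ is a unit times $dz\wedge dw/F$, so the contraction $\xi\mapsto\iota_\xi\eta$ is an isomorphism from $\T X(-C)$ to $\Omega_X^1$. Since $f_*\eta=a^{-1}\eta$, it carries $a^{-1}f_*$ to $f_*$. Hence $\Delta(\T X(-C))=P_f$ by \S\ref{facts}.

Serre duality on $C$ gives a perfect pairing $\langle\alpha,\sigma\rangle=\mathrm{tr}(\alpha\,\sigma\,\omega)$ between $\HH^1(C,\N)$ and $\HH^0(C,\N^*)$. The trace map is invariant under automorphisms and $f^*\omega=a\omega$, so $\langle f_*\alpha,\sigma\rangle=a\langle\alpha,f^*\sigma\rangle$. Thus $a^{-1}f_*$ is the transpose of $f^*$. As $\HH^0(C,\N)=0$, we get $\Delta(\N)=\theta_f$.
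\end{proof}

\subsection{The contribution of the curve}

\begin{lem}\label{curve} $ $
\begin{itemize}
\item[(i)] If $C$ is cuspidal, then $\HH^0(C,\T C)=\C\,\partial_t\oplus\C\,t\partial_t$ and
\[
\frac{\Delta(\T C)}{\Delta(\mathcal T^1)}=\frac{(x-a^{-5})(x-a^{-7})}{(x-1)(x-a^{-1})}.
\]
\item[(ii)] If $C$ is smooth, then $\HH^0(C,\T C)=\C\,\partial_t$ and $\Delta(\T C)/\Delta(\mathcal T^1)=(x-a)/(x-1)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) A germ of $\T C$ at $q$ is a meromorphic field $g(s)\partial_s$ that preserves $\C\{s^2,s^3\}$, which means that $sg$ and $s^2g$ lie in this ring. This holds if and only if $g\in s\,\C\{s\}$. So $\T C$ is the direct image of the sheaf of vector fields on $\PP^1$ vanishing at $t=\infty$, which is $\OO_{\PP^1}(1)$. Hence $\HH^1(C,\T C)=0$, and $\HH^0(C,\T C)$ has basis $\partial_t$, $t\partial_t$. We have
\begin{equation}\label{affine}
f_*\partial_t=a\,\partial_t,\qquad f_*(t\partial_t)=(t-b)\,\partial_t.
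\end{equation}
Dividing the eigenvalues $a$ and $1$ by $a$, we obtain $\Delta(\T C)^{-1}=(x-1)(x-a^{-1})$.

Next, lift $s^2,s^3$ to germs $z,w$ on $X$. They are local coordinates at $q$, and $F=w^2-z^3$ is an equation of $C$. So $\mathcal T^1=\N\otimes\OO_X/(z^2,w)$ is supported at $q$ and has basis $F^\vee$, $zF^\vee$. From $s\circ f=a^{-1}s+O(s^2)$ we get, modulo $(z,w)^2$,
\[
z\circ f\equiv a^{-2}z+cw,\qquad w\circ f\equiv a^{-3}w
\]
for some constant $c$. We also have $F\circ f=uF$ for a unit $u$, and comparing quadratic terms gives
\begin{equation}\label{six}
u(q)=a^{-6}.
\end{equation}
Therefore $f_*$ multiplies the fibre $\N_q$ by $a^{-6}$, and the class of $z$ in $\OO_X/(z^2,w)$ by $a^2$. In the basis $F^\vee$, $zF^\vee$ it is triangular, with eigenvalues $a^{-6}$ and $a^{-4}$. Dividing by $a$ gives $\Delta(\mathcal T^1)^{-1}=(x-a^{-7})(x-a^{-5})$.

\medskip
(ii) Here $\mathcal T^1=0$. The lines $\HH^0(C,\T C)$ and $\HH^1(C,\T C)$ are spanned by $\partial_t$ and by the Dolbeault class of $d\bar t\otimes\partial_t$. Since $|a|=1$, the map $f_*$ multiplies these by $a$ and by $a/\bar a=a^2$. It remains to divide by $a$.
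\end{proof}

\subsection{Vector fields}

\begin{lem}\label{fields}
Restriction to $C$ embeds $\HH^0(X,\T X)$ equivariantly in $\HH^0(C,\T C)/\C\,\partial_t$.
\end{lem}

\begin{proof}
Let $\xi$ be a vector field on $X$, and let $E$ be the exceptional curve of the last blowup. The normal bundles of $C$ and $E$ have negative degree, so $\xi$ is tangent to both curves. Since $E\cdot C=1$, they cross transversally at a smooth point of $C$, and $\xi$ must vanish there. Now $\partial_t$ has no zero on the smooth locus of $C$. So if $\xi_{|C}\in\C\,\partial_t$, then $\xi_{|C}=0$, and $\xi$ lies in $\HH^0(X,\T X(-C))\simeq\HH^0(X,\Omega_X^1)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

By Lemmas \ref{curve} and \ref{fields}, $h=0$ if $C$ is smooth and $h\leq1$ if $C$ is cuspidal. In the second case $f_*$ acts trivially on $\HH^0(X,\T X)$, by \eqref{affine}. Moreover $\HH^2(X,\T X)=0$, because by \eqref{first} it is a quotient of $\HH^2(X,\T X(-C))\simeq\HH^2(X,\Omega^1_X)$. Thus
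\[
\Delta(\T X)=\frac{\widetilde Q_f(x)}{(x-a^{-1})^{h}}.
\]
Substituting this and Lemmas \ref{global} and \ref{curve} in \eqref{product} gives both formulas. \qed

\section{Examples}\label{examples}

\subsection{An involution}\label{involution}

This example shows that $a^{-1}f_*$ cannot be replaced by $f_*$ in Theorem \ref{A}. Take a smooth Weierstrass cubic $w^2=g(z)$, with point at infinity $o$, and the linear involution $(z,w)\mapsto(z,-w)$ of $\PP^2$. Let $S$ be a set of ten points of the cubic, consisting of $o$, one point $p$ with $w=0$, and four pairs of points exchanged by the involution. Let $\pi\colon X\to\PP^2$ be the blowup of $S$, and let $f$ be the lifted involution. The hypotheses of Theorem \ref{A} (ii) hold, with $\K_X^2=-1$ and $a=-1$.

The trace of $f^*$ on $\NS_{\mathbb Q}(X)$ is $3$. The bundle $\N^*$ has degree one, so $\theta_f(x)=x-\epsilon$ with $\epsilon=\pm1$. The roots of the right-hand side of (ii) therefore add up to
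\[
3+\epsilon+a-1=1+\epsilon\geq0.
\]

On the other hand, $\pi_*\T X$ is the sheaf of vector fields vanishing on $S$, and $\mathrm R^1\pi_*\T X=0$. Since $h=0$, this gives the usual exact sequence
\[
0\longrightarrow\mathfrak{pgl}_3(\C)\longrightarrow\bigoplus_{y\in S}\T_y\PP^2\longrightarrow\HH^1(X,\T X)\longrightarrow0.
\]
The involution $\mathrm{diag}(1,-1,1)$ has trace $0$ on $\mathfrak{pgl}_3(\C)$. Its differential is $-\mathrm{id}$ at $o$ and a reflection at $p$, and the exchanged pairs contribute nothing to the trace. So $f_*$ has trace $-2$ on $\HH^1(X,\T X)$, and its characteristic polynomial is not the right-hand side of (ii).

\subsection{Surfaces with a vector field}\label{field}

Fix any presentation of $X$ as an iterated blowup of $\PP^2$. On each intermediate surface, the image of $C$ is an irreducible anticanonical curve, which meets the last exceptional curve with intersection number one. Hence $C$ maps isomorphically to a plane cubic, and every centre is a smooth point of the strict transform of this cubic.

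\begin{pro}\label{exception}
We have $h=1$ if and only if the cubic is cuspidal and all the centres lie over its unique flex.
\end{pro}

\begin{proof}
A group $\C^\times$ of projective transformations preserves the cuspidal cubic and fixes its flex. If all the centres lie over the flex, this group fixes each of them in turn, so it lifts to $X$.

Conversely, let $\xi$ be a nonzero vector field on $X$. Then $C$ is cuspidal, and by Lemma \ref{fields} the field $\xi_{|C}$ has exactly one zero on the smooth locus. The field $\xi$ descends through the blowups and vanishes at every centre. Its flow on $\PP^2$ preserves the cubic, so it fixes the flex. Thus the zero is the flex, and all the centres lie over it.
\end{proof}

For each $n\geq10$ this describes a single surface, and that surface satisfies the hypotheses of Theorem \ref{A}. By the Riemann--Roch theorem it has $\dim\HH^1(X,\T X)=2n-7$. The right-hand side of (i) with $h$ replaced by $0$ has degree $2n-8$, so on this surface the uncorrected formula fails even for $f=\mathrm{id}$.

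\subsection{Rigid automorphisms}

In the cuspidal case, $\theta_f$ depends only on $a$ and $n$.

\begin{lem}\label{theta}
If $C$ is cuspidal, then $\theta_f(x)\,(x-a^{-5})(x-a^{-7})=\prod_{j=5}^{n-3}(x-a^{-j})$.
\end{lem}

\begin{proof}
The bundle $\N^*$ has degree $d=n-9>0$, so its space of sections has dimension $d$. Write a nonzero section near $q$ as $g(s)F$. The order of $g$ is at most $d$ and is different from $1$, which leaves $d$ possible values. The graded pieces of the filtration by this order have dimension at most one, so each possible value $k$ occurs. By \eqref{six}, $f^*$ acts on the piece of order $k$ by $a^{-6-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We must show that $a^{-1}$ is not a root of $\widetilde Q_f$. By Theorem \ref{A} and Lemma \ref{theta},
\[
\widetilde Q_f(x)=\frac{P_f(x)}{(x-1)(x-a^{-1})}\prod_{j=5}^{n-3}(x-a^{-j}).
\]
Since $a$ is not a root of unity, it suffices to show that $a^{-1}$ is not a multiple root of $P_f$. The argument is standard.

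Suppose that it is a multiple root. As $P_f$ is monic with integer coefficients, Kronecker's theorem provides a Galois conjugate of $a^{-1}$ of modulus greater than $1$, and this conjugate is also a multiple root. Consider the sum of the generalized eigenspaces of the isometry $f^*$ for the eigenvalues of modulus greater than $1$. It is defined over $\mathbb R$ and totally isotropic, so it has dimension at most one by the Hodge index theorem. This is a contradiction.

Thus $\ker(f_*-\mathrm{id})=0$. By the description recalled in the introduction, the deformation space of $(X,f)$ is a reduced point.
\end{proof}

\begin{rem}
The quadratic maps of \cite[Theorem B]{Gr} lift to automorphisms after blowing up at least ten smooth points of a cuspidal cubic, and their multipliers are not roots of unity. The centres include three distinct points of $\PP^2$, so $h=0$ by Proposition \ref{exception}. By Theorem \ref{B}, all these automorphisms are rigid.
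\end{rem}

\end{document}
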